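\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cCi}{\mathcal{C}^\infty}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[]{Symmetric Poisson geometry\\ from a single Hamilton-Jacobi equation}
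\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
We give short proofs of the three main theorems of Mou\v{c}ka and Rubio on symmetric Poisson structures, by reading them off one scalar equation on the cotangent bundle. Along a leaf, this equation is affine in the conormal momenta: its linear part says that the leaf is totally geodesic, and its constant part that the leaf is symmetric Poisson. Its derivative in the momenta is the geodesic equation, which makes the characteristic distribution locally geodesically invariant. For linear structures, it is the Jacobi identity. One more derivative shows that the characteristic distribution is even globally geodesically invariant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Poisson manifold decomposes into symplectic leaves, and a linear Poisson structure is the same thing as a Lie algebra. Mou\v{c}ka and Rubio \cite{MR} found counterparts of these facts for a symmetric bivector field $\vartheta$, where metrics take the place of symplectic forms. Their integrability condition, $[\vartheta,\vartheta]_s=0$, comes from symmetric Cartan calculus \cite{SymCartan} and involves a torsion-free connection $\nabla$. A pair $(\vartheta,\nabla)$ that satisfies it is called a symmetric Poisson structure. We recall this notion and its strong version in Section \ref{sec:int}.

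The purpose of this note is to prove the three main theorems of \cite{MR} directly from the definitions. In terms of the function $H=\frac12\vartheta^{ij}p_ip_j$ on $T^*M$, the condition $[\vartheta,\vartheta]_s=0$ is the Hamilton-Jacobi equation
\begin{equation*}
\pd{H}{x^i}\pd{H}{p_i}+p_k\,\Gamma^k_{ij}\,\pd{H}{p_i}\pd{H}{p_j}=0,
\end{equation*}
and each theorem takes one elementary operation on it.

The first operation is to restrict it to a leaf $N$ of the characteristic distribution $\im\vartheta\subseteq TM$. There, the equation is affine in the momenta conormal to $N$. Its linear part is the second fundamental form of $N$, and its constant part is the same equation on $N$. Both must vanish, which gives \cite[Thm.~5.22]{MR}.

\begin{customthm}{\ref{thm:leaves}}
Let $N$ be an integral submanifold of the characteristic distribution of a symmetric Poisson structure $(\vartheta,\nabla)$, such as any leaf of an involutive one. Then $N$ is totally geodesic, and $(\vartheta,\nabla)$ restricts to a non-degenerate symmetric Poisson structure $(g_N^{-1},\nabla^N)$ on $N$. When $(\vartheta,\nabla)$ is strong, so is this restriction, and $\nabla^N$ is the Levi-Civita connection of $g_N$.
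\end{customthm}

The original proof shows that the module $\vartheta(\Omega^1(M))$ is closed under the symmetric bracket, and combines this with involutivity to construct $\nabla^N$ from extensions of $1$-forms. It then checks that $\nabla^N$ is well defined and torsion-free, compares parallel transports, and finally verifies integrability on $N$. A single comparison of coefficients replaces these steps, and it makes no use of involutivity.

The second operation is to differentiate. The derivative in $p$ is the geodesic equation, and we obtain \cite[Thm.~6.18]{MR}.

\begin{customthm}{\ref{thm:local}}
For every symmetric Poisson structure $(\vartheta,\nabla)$, the distribution $\im\vartheta$ is locally geodesically invariant.
\end{customthm}

The derivative in $x$ is a linear equation, which prevents blow-up and lets us delete the word `locally' (Theorem \ref{thm:global}). For $\vartheta$ of constant rank, global invariance is deduced in \cite[Cor.~4.8]{MR} from a theorem of Lewis \cite{Lew}. In the singular case it appears to be new, and it corrects an example in \cite{MR} (Remark \ref{rk:sphere}).

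The third operation is to substitute a linear bivector field. The equation becomes $u\cdot(u\cdot u)=0$, and we obtain \cite[Thm.~8.6]{MR}.

\begin{customthm}{\ref{thm:linear}}
The formula $\vartheta_x(u,w)=\langle x,u\cdot w\rangle$ identifies the Jacobi-Jordan products on $V$ with the linear symmetric Poisson structures $(\vartheta,\nabla^{\mathrm{Euc}})$ on $V^*$. The associative products correspond exactly to the strong structures.
\end{customthm}

We know of no proofs of these three theorems other than those in \cite{MR}, and we owe several ingredients to that paper. The two reformulations of integrability in Section \ref{sec:int} appear there, and we reprove them so that nothing needs to be quoted. The system \eqref{eq:ODE} that we use for Theorem \ref{thm:local} is their gradient flow for the Patterson-Walker metric \cite{PW}. What we change in that proof is the way its solutions are shown to project to geodesics, for which we use the classical method of characteristics \cite[Sec.~3.2]{Evans}. The computation in the linear case parallels that of Benayadi and Boucetta \cite{BB} for commutative associative algebras.

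\vspace{3pt}

\textbf{Notation and conventions:} We work in the smooth category, on a manifold $M$ of dimension $n$, and sum over repeated indices. Submanifolds are injectively immersed and geodesics are defined on open intervals. Throughout, $\vartheta\in\Gamma(\Sym^2TM)$, also viewed as a map $T^*M\to TM$, and $\nabla$ is a torsion-free connection, with Christoffel symbols $\Gamma^k_{ij}=\Gamma^k_{ji}$. The symmetric product of two vectors is $X\odot Y=X\otimes Y+Y\otimes X$.

\section{The integrability conditions}\label{sec:int}

For functions $f,h$ and vector fields $X,Y$, set
\begin{align*}
\{f,h\}&:=\vartheta(\dif f,\dif h), & X_f&:=\vartheta(\dif f), & [X,Y]_s&:=\nabla_XY+\nabla_YX.
\end{align*}
Together with $[X,f]_s=Xf$ and $[f,h]_s=0$, the last bracket extends to a commutative bracket on symmetric multivector fields that is a derivation of $\odot$ in each argument. This is the \textbf{symmetric Schouten bracket}.

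\begin{definition}[\cite{MR}]
The pair $(\vartheta,\nabla)$ is \textbf{symmetric Poisson} when $[\vartheta,\vartheta]_s=0$. It is \textbf{strong} symmetric Poisson when $X_{\{f,h\}}=[X_f,X_h]_s$ for all $f,h\in\cCi(M)$.
\end{definition}

\subsection{The Hamilton-Jacobi equation}
On a chart $(U,\{x^i\})$, write $p_i$ for $\partial_{x^i}$. Symmetric multivector fields then become functions on $T^*U$ that are polynomial in $p$, and $\vartheta$ becomes $H:=\frac12\vartheta^{ij}p_ip_j$. We name its partial derivatives:
\begin{align*}
\xi_i&:=\pd{H}{x^i}, & v^i&:=\pd{H}{p_i}=\vartheta^{ij}p_j.
\end{align*}
Note that $v=\vartheta(p)$.

\begin{lemma}\label{lem:HJ}
The pair $(\vartheta,\nabla)$ is symmetric Poisson if and only if, in every chart,
\begin{equation}\label{eq:HJ}
\xi_iv^i+p_k\Gamma^k_{ij}v^iv^j=0.
\end{equation}
The left-hand side equals $\frac12(\nabla_{\vartheta(p)}\vartheta)(p,p)$.
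\end{lemma}

\begin{proof}
We have $[f,p_i]_s=\partial_{x^i}f$ and $[p_i,p_j]_s=2\Gamma^k_{ij}p_k$, so the derivation property gives $[H,H]_s=2\xi_iv^i+2p_k\Gamma^k_{ij}v^iv^j$. The same expression results from contracting $(\nabla_i\vartheta)^{kl}=\partial_{x^i}\vartheta^{kl}+\Gamma^k_{ij}\vartheta^{jl}+\Gamma^l_{ij}\vartheta^{kj}$ with $v^ip_kp_l$.
\end{proof}

\subsection{The strong condition}
The next lemma is \cite[Prop.~3.5]{MR}, with essentially the same proof. Together with Lemma \ref{lem:HJ}, it shows that strong structures are symmetric Poisson.

\begin{lemma}\label{lem:strong}
The pair $(\vartheta,\nabla)$ is strong symmetric Poisson if and only if $\nabla_u\vartheta=0$ for every $u\in\im\vartheta$.
\end{lemma}

\begin{proof}
Given functions $f_1,f_2,f_3$, put $X_a:=X_{f_a}$ and $T_{abc}:=(\nabla_{X_a}\vartheta)(\dif f_b,\dif f_c)$. By the Leibniz rule,
\begin{align*}
\dif f_3(\nabla_{X_1}X_2)&=T_{123}+(\nabla\dif f_2)(X_1,X_3),\\
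\dif f_3(X_{\{f_1,f_2\}})=X_3\{f_1,f_2\}&=T_{312}+(\nabla\dif f_1)(X_3,X_2)+(\nabla\dif f_2)(X_3,X_1).
\end{align*}
As Hessians are symmetric, they cancel in
\[
\dif f_3\big([X_1,X_2]_s-X_{\{f_1,f_2\}}\big)=T_{123}+T_{213}-T_{312}.
\]
This vanishes if $T$ does. Conversely, adding the right-hand side to its copy with $2$ and $3$ exchanged leaves $2T_{123}$.
\end{proof}

\section{Totally geodesic leaves}

\subsection{The characteristic partition}
An \textbf{integral submanifold} of $\im\vartheta$ is a submanifold $N$ such that $T_mN=\im\vartheta_m$ for all $m\in N$. It is \textbf{totally geodesic} if a geodesic that is tangent to $N$ at one time is a curve in $N$ for nearby times.

A symmetric Poisson structure is \textbf{involutive} if the module $\vartheta(\Omega^1(M))$ is closed under the Lie bracket. Strong structures are involutive, since Lemma \ref{lem:strong} gives $[\vartheta(\alpha),\vartheta(\beta)]=\vartheta(\nabla_{\vartheta(\alpha)}\beta-\nabla_{\vartheta(\beta)}\alpha)$.

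Hermann's theorem \cite{Her} (see also \cite{Lav}) states that, if a $\cCi(M)$-module of vector fields is locally finitely generated and closed under the Lie bracket, then the maximal connected integral submanifolds of the distribution it spans form a partition of $M$. The module $\vartheta(\Omega^1(M))$ is locally generated by the fields $\vartheta(\dif x^i)$, so an involutive structure has such a partition. It is called the \textbf{characteristic partition}, and its members are the \textbf{leaves}. As in \cite{MR}, Hermann's theorem serves to define the leaves. It plays no role in the following proof.

\subsection{Restricting the equation to a leaf}

\begin{theorem}\label{thm:leaves}
Let $N$ be an integral submanifold of the characteristic distribution of a symmetric Poisson structure $(\vartheta,\nabla)$, such as any leaf of an involutive one. Then $N$ is totally geodesic, and $(\vartheta,\nabla)$ restricts to a non-degenerate symmetric Poisson structure $(g_N^{-1},\nabla^N)$ on $N$. When $(\vartheta,\nabla)$ is strong, so is this restriction, and $\nabla^N$ is the Levi-Civita connection of $g_N$.
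\end{theorem}

\begin{proof}
The claims are local on $N$, so we may assume that $N=\{x^{r+1}=\dots=x^n=0\}$ in a chart. We use indices $a,b,c\leq r$ and $\mu>r$. Along $N$, the matrix $(\vartheta^{ij})$ is symmetric with image $TN$. Hence, it vanishes outside the block $(\vartheta^{ab})$, and this block is invertible. That is, $\vartheta|_N=g_N^{-1}$ for a (pseudo-)Riemannian metric $g_N$ on $N$.

Over $N$ we thus have $H=\frac12\vartheta^{ab}p_ap_b$. It follows that $v^\mu=0$, and that $v^a$ and the tangential derivatives $\xi_a$ are those of $g_N^{-1}$. In particular, they do not involve the $p_\mu$. Equation \eqref{eq:HJ} reads
\begin{equation}\label{eq:split}
\big(\xi_av^a+p_c\Gamma^c_{ab}v^av^b\big)+p_\mu\big(\Gamma^\mu_{ab}v^av^b\big)=0.
\end{equation}
Since the $p_\mu$ are arbitrary, both brackets vanish.

In the second bracket, $(v^a)$ ranges over all of $\R^r$, so $\Gamma^\mu_{ab}=0$ on $N$. This says that $\nabla$ restricts to a torsion-free connection $\nabla^N$ on $N$, with Christoffel symbols $\Gamma^c_{ab}$. Its geodesics are geodesics of $\nabla$, so $N$ is totally geodesic by the uniqueness of geodesics. The vanishing of the first bracket is equation \eqref{eq:HJ} for $(g_N^{-1},\nabla^N)$, which is therefore symmetric Poisson.

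Finally, as both $\vartheta$ and $\nabla$ restrict to $N$, we have $\nabla^N_ug_N^{-1}=\nabla_u\vartheta$ for $u\in TN$. In the strong case this is zero by Lemma \ref{lem:strong}. So $\nabla^N$ is the Levi-Civita connection of $g_N$ and, by the same lemma, $(g_N^{-1},\nabla^N)$ is strong.
\end{proof}

\begin{remark}
The objects $g_N$ and $\nabla^N$ are the leaf metric and leaf connection of \cite{MR}. Indeed, the latter is defined there by $\nabla^N_u(g_N^{-1}(\beta)):=\nabla_u(\vartheta(\hat\beta))$, where $\hat\beta$ is a local extension of $\beta\in\Omega^1(N)$, and $\vartheta(\hat\beta)$ is then a local extension of $g_N^{-1}(\beta)$.
\end{remark}

\section{Geodesic invariance of the characteristic distribution}

A distribution $\Delta\subseteq TM$ is \textbf{locally geodesically invariant} if, for any geodesic $\gamma:I\to M$, the condition $\dot\gamma(t_0)\in\Delta$ implies $\dot\gamma(t)\in\Delta$ for $t$ near $t_0$. It is \textbf{geodesically invariant} if the conclusion holds for all $t\in I$. In this section, the rank of $\vartheta$ may vary and involutivity is not assumed.

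\subsection{Differentiating in the momenta}

\begin{theorem}\label{thm:local}
For every symmetric Poisson structure $(\vartheta,\nabla)$, the distribution $\im\vartheta$ is locally geodesically invariant.
\end{theorem}

\begin{proof}
Let $\gamma$ be a geodesic with $\dot\gamma(t_0)=\vartheta(\zeta)$ for some $\zeta\in T^*_{\gamma(t_0)}M$. In a chart $U$ around $\gamma(t_0)$, let $(x(t),p(t))$ be the curve in $T^*U$ that passes through $\zeta$ at time $t_0$ and solves
\begin{align}\label{eq:ODE}
\dot x^i&=v^i, & \dot p_i&=\xi_i+2p_k\Gamma^k_{ij}v^j.
\end{align}
Differentiating \eqref{eq:HJ} with respect to $p_l$ and using the symmetry of the second derivatives of $H$, we get
\[
\pd{v^l}{x^i}\,v^i+\pd{v^l}{p_i}\,\big(\xi_i+2p_k\Gamma^k_{ij}v^j\big)+\Gamma^l_{ij}v^iv^j=0.
\]
Along the curve, this is $\ddot x^l+\Gamma^l_{ij}\dot x^i\dot x^j=0$. So $x$ is a geodesic with the same initial velocity as $\gamma$. Hence, near $t_0$, we have $\gamma=x$ and $\dot\gamma=\vartheta(p)\in\im\vartheta$.
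\end{proof}

\subsection{Differentiating in the positions}
The only obstacle to a global statement is that $p(t)$ might blow up while $\gamma$ continues. The remaining derivatives of \eqref{eq:HJ} rule this out. This subsection goes beyond \cite{MR} and is not needed for the other theorems.

\begin{theorem}\label{thm:global}
For every symmetric Poisson structure $(\vartheta,\nabla)$, the distribution $\im\vartheta$ is geodesically invariant.
\end{theorem}

\begin{proof}
Any compact segment of a geodesic is covered by finitely many overlapping open segments, each lying in a chart. We may therefore assume that $\gamma(I)\subseteq U$. Let $I'\subseteq I$ be the largest open interval containing $t_0$ on which the solution of \eqref{eq:ODE} in the previous proof exists. On $I'$ we have $x=\gamma$ and $v=\dot\gamma$. Differentiating \eqref{eq:HJ} with respect to $x^l$ gives
\[
\pd{\xi_l}{x^i}\,v^i+\pd{\xi_l}{p_i}\,\big(\xi_i+2p_k\Gamma^k_{ij}v^j\big)+p_k\pd{\Gamma^k_{ij}}{x^l}v^iv^j=0.
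\]
So, along the solution, $(p,\xi)$ satisfies
\begin{align}\label{eq:linear}
\dot p_i&=\xi_i+2p_k\Gamma^k_{ij}\dot\gamma^j, & \dot\xi_l&=-p_k\pd{\Gamma^k_{ij}}{x^l}\dot\gamma^i\dot\gamma^j.
\end{align}
This is a linear system whose coefficients are continuous on all of $I$. If $I'$ had an endpoint $t_1\in I$, then $p$ would be bounded between $t_0$ and $t_1$. The solution would stay in a compact subset of $T^*U$ and thus extend past $t_1$, a contradiction. Hence, $I'=I$ and $\dot\gamma=\vartheta(p)$ on $I$.
\end{proof}

The system \eqref{eq:linear} is the fibre part of the geodesic equation of the Patterson-Walker metric, whose linearity is classical \cite{YI}. For the leaves, we get the following consequence.

\begin{corollary}
For an involutive symmetric Poisson structure, a geodesic that is tangent to a leaf $N$ at one time is a $\nabla^N$-geodesic on its whole domain. In particular, if $\nabla$ is complete, so is every leaf connection.
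\end{corollary}

\begin{proof}
By Theorem \ref{thm:global}, the geodesic $\gamma$ is tangent at each time $t$ to the leaf through $\gamma(t)$. By Theorem \ref{thm:leaves}, it is a geodesic of that leaf near $t$. So the leaf is a locally constant, hence constant, function of $t$.
\end{proof}

\begin{remark}\label{rk:sphere}
Theorem \ref{thm:global} contradicts \cite[Ex.~6.19]{MR}, which proposes $X\otimes X$ on the round sphere as a symmetric Poisson structure whose distribution is not geodesically invariant. There, $X$ is meant to extend the latitudinal coordinate field $\partial_\theta$ and to vanish at the poles. As $\partial_\theta$ has constant non-zero length, no such continuous extension exists. The main theorems of \cite{MR} do not rely on that example.
\end{remark}

\section{Linear structures and Jacobi-Jordan algebras}

Let $V$ be a finite-dimensional real vector space and $\nabla^{\mathrm{Euc}}$ the standard flat connection on $V^*$. Each $u\in V$ defines a linear function $\iota_u$ on $V^*$, whose differential is the constant $1$-form $u$. A symmetric bivector field on $V^*$ is \textbf{linear} if the bracket of any two linear functions is linear. Such bivector fields are in bijection with commutative products on $V$ through $\{\iota_u,\iota_w\}=\iota_{u\cdot w}$, that is, $\vartheta_x(u,w)=\langle x,u\cdot w\rangle$ for $x\in V^*$. A commutative product is \textbf{Jacobi-Jordan} \cite{BF} if
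\[
\Jac(u,w,z):=u\cdot(w\cdot z)+w\cdot(z\cdot u)+z\cdot(u\cdot w)
\]
vanishes identically.

\begin{theorem}\label{thm:linear}
The formula $\vartheta_x(u,w)=\langle x,u\cdot w\rangle$ identifies the Jacobi-Jordan products on $V$ with the linear symmetric Poisson structures $(\vartheta,\nabla^{\mathrm{Euc}})$ on $V^*$. The associative products correspond exactly to the strong structures.
\end{theorem}

\begin{proof}
As $\vartheta_x$ is linear in $x$, its derivative in the direction $y\in V^*$ is $\vartheta_y$. Taking $y=\vartheta_x(u)$, we find
\[
(\nabla^{\mathrm{Euc}}_{\vartheta_x(u)}\vartheta)(w,z)=\langle\vartheta_x(u),w\cdot z\rangle=\langle x,u\cdot(w\cdot z)\rangle.
\]
By Lemma \ref{lem:HJ}, the pair is symmetric Poisson if and only if $u\cdot(u\cdot u)=0$ for all $u$. Since $\Jac$ is totally symmetric, this is equivalent to $\Jac=0$ by polarization.

By Lemma \ref{lem:strong}, the pair is strong if and only if $u\cdot(w\cdot z)=0$ for all $u,w,z$. Such a product is associative and Jacobi-Jordan. Conversely, an associative Jacobi-Jordan product satisfies $0=\Jac(u,w,z)=3\,u\cdot(w\cdot z)$.
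\end{proof}

\end{document}
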